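\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{{}^t\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\bar{\mathfrak a}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\y}{\boldsymbol y}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\PCr}{\PP(\C[x])^r}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
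\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Populations and Kac--Moody flag varieties]
{Populations of Critical Points and Kac--Moody Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko conjectured that a population of critical points of master functions of a symmetrizable Kac--Moody algebra is isomorphic to the flag variety of the Langlands dual algebra, and proved this for simple Lie algebras. We decide for every population whether it is so.

The flag variety always maps bijectively onto the population. This map is an isomorphism on each Bruhat cell and is the normalization map on each Schubert variety. The population is isomorphic to the flag variety always in finite type, never in indefinite type, and in affine type exactly when it is not resonant. Resonance is an explicit linear algebra condition on a partition of the Dynkin diagram.
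\end{abstract}

\maketitle

\section{Introduction}

Master functions are products of powers of linear functions. They are attached to a symmetrizable Kac--Moody algebra $\g$ with $r$ simple roots, dominant integral weights $\La_1,\dots,\La_n$, and distinct points $z_1,\dots,z_n\in\C$. They enter the integral solutions of the KZ equations \cite{SV}, and their critical point equations are the Bethe ansatz equations of the Gaudin model.

Scherbak and Varchenko \cite{ScV} found that the critical points need not be isolated. Mukhin and Varchenko \cite{MV1} encoded a critical point by a tuple of $r$ polynomials. They showed that $r$ projective lines pass through such a tuple, and that general points of these lines are again critical points. By following the lines repeatedly one sweeps out a subset $P\subset\PCr$, called a population. They conjectured that $P$ is isomorphic to the flag variety $X$ of the Langlands dual algebra $\tg$, and that the parts of $P$ with fixed degrees are isomorphic to Bruhat cells.

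The conjecture was proved for types $A_r,B_r,C_r$ in \cite{MV1}, for $G_2$ in \cite{BM}, and for all simple Lie algebras in \cite{MV2}. For an arbitrary Kac--Moody algebra, Frenkel \cite[Theorem 5.7]{F} put the critical points in bijection with the points of a disjoint union of open dense subsets of $X$. Cells of some affine populations were related to mKdV hierarchies in \cite{VW,VWW}, and $\widehat{sl}_2$ populations were related to monodromy free Schr\"odinger operators in \cite{GM}. The isomorphism is sometimes quoted for all Kac--Moody algebras, see \cite[Section 3.1]{MV3}. A bijection of singular varieties, however, need not be an isomorphism.

In this paper we settle the conjecture for all symmetrizable Kac--Moody algebras. We construct a bijective morphism $\Psi:X\to P$. It is an isomorphism on every Bruhat cell, and it makes every Schubert variety the normalization of its image (Theorem \ref{cells}). So the statement about cells is always true, and the statement about $P$ is always true up to normalization. As a set-theoretic statement this is close to Frenkel's theorem.

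Our main result, Theorem \ref{main}, says when $P$ itself is isomorphic to $X$, by $\Psi$ or by any other map. For an indecomposable Cartan matrix the answer is as follows.
\begin{itemize}
\item In finite type it always is. This is the theorem of \cite{MV2}.
\item In indefinite type it never is.
\item In affine type it is, unless the Miura oper of the tuple of least degree in $P$ commutes with a nonzero constant element of negative degree. We call such a population resonant.
\end{itemize}
When the isomorphism fails, it fails everywhere: the differential of $\Psi$ has a kernel at every point.

Theorem \ref{data} then lists the data for which all populations satisfy the conjecture. For example, for $\widehat{sl}_r$ they do if and only if no nontrivial rotation of the Dynkin diagram preserves the labels $\langle\La_s,\al_i^\vee\rangle$ of all the weights $\La_s$. The simplest counterexample is the $\widehat{sl}_2$ population formed by the Adler--Moser polynomials \cite{AM}.

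The map $\Psi$ is given by matrix coefficients of a solution of the Miura oper. Its basic property is a form of the Fomin--Zelevinsky identity for generalized minors \cite{FZ}. In finite type such minors were applied to the Gaudin model by Zeitlin \cite{Z}. The new step is the computation of the kernel of $d\Psi$, which consists of the solutions of the oper with values in the nilpotent subalgebra $\n_-$. In affine type we study these solutions by means of the principal Heisenberg subalgebra, in the spirit of Drinfeld and Sokolov \cite{DS}.

\medskip
Section \ref{sec pop} recalls populations. Section \ref{sec opers} contains the facts on flag varieties and opers that we need. In Section \ref{sec cells} we construct $\Psi$ and describe the connected components of the critical set of a master function. In Section \ref{sec diff} we compute the kernel of $d\Psi$. Theorems \ref{main} and \ref{data} are proved in Section \ref{sec main}.

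\section{Master functions and populations}\label{sec pop}

\subsection{Kac--Moody algebras}
We follow \cite{K}. Let $A=(a_{ij})_{i,j=1}^r$ be a symmetrizable generalized Cartan matrix and $\g=\g(A)$. The simple roots and coroots satisfy $\langle\al_j,\al_i^\vee\rangle=a_{ij}$, and the invariant form is normalized so that $(\al_i,\al_i)>0$. Choose a weight $\rho$ with $\langle\rho,\al_i^\vee\rangle=1$ for all $i$. The Weyl group $\W$ has simple reflections $s_i$, length function $\ell$, and shifted action $w\cdot\la=w(\la+\rho)-\rho$.

\subsection{Critical points and reproduction}
Fix dominant integral weights $\La_1,\dots,\La_n$ and distinct points $z_1,\dots,z_n$. Given integers $l_1,\dots,l_r\ge0$, the master function of the variables $t^{(i)}_j$, $1\le j\le l_i$, is
\[
\Phi=\prod_{i,j,s}(t^{(i)}_j-z_s)^{-(\La_s,\al_i)}
\prod_{(i,j)<(i',j')}(t^{(i)}_j-t^{(i')}_{j'})^{(\al_i,\al_{i'})}.
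\]
A zero of $d\log\Phi$ is called a critical point. Up to permutations of variables with the same upper index, it is represented by the polynomials $y_i=\prod_j(x-t^{(i)}_j)$.

A \emph{tuple} is a point $\y=(y_1,\dots,y_r)$ of $\PCr$. We usually take the $y_i$ monic. Put
\[
T_i=\prod_s(x-z_s)^{\langle\La_s,\al_i^\vee\rangle},\qquad
R_i=T_i\prod_{j\ne i}y_j^{-a_{ij}},\qquad Q_i=R_i/y_i^2,
\]
and $W(f,g)=f'g-fg'$. A tuple is \emph{generic} if each $y_i$ has simple roots and is coprime to $R_i$. It is \emph{fertile} if for each $i$ there is a polynomial $\tilde y_i$ with $W(y_i,\tilde y_i)=R_i$. In that case the \emph{$i$-line} through $\y$ consists of the tuples obtained by replacing $y_i$ with a nonzero linear combination of $y_i$ and $\tilde y_i$. As in \cite{GM}, a tuple is \emph{super-fertile} if every tuple that can be reached from it along a chain of lines is fertile.

\begin{theorem}[\cite{MV1}; see also {\cite[Sections 2.3, 3.1]{MV3}}]\label{known}\leavevmode
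\begin{enumerate}
\item[(i)] A tuple represents a critical point if and only if it is generic and fertile. Such a tuple is super-fertile.
\item[(ii)] If fertile tuples $\y_k$ of bounded degrees converge to $\y$, then $\y$ is fertile. Every tuple on the $i$-line through $\y$ is a limit of tuples on the $i$-lines through the $\y_k$.
\end{enumerate}
\end{theorem}

A \emph{population} is the set of all tuples that can be reached along chains of lines from a tuple representing a critical point. Any two tuples of a population are joined by such a chain.

\subsection{Weights of a tuple}
Set $\La(z_s)=\La_s$, and $\La(z)=0$ for all other $z\in\C$. Define
\[
\la_\infty(\y)=\sum_s\La_s-\sum_i(\deg y_i)\,\al_i,\qquad
\la_z(\y)=\La(z)-\sum_i(\ord_z y_i)\,\al_i .
\]
Then
\[
\langle\la_\infty+\rho,\al_i^\vee\rangle=\deg Q_i+1,\qquad
\langle\la_z+\rho,\al_i^\vee\rangle=\ord_zQ_i+1 .
\]
The following facts go back to \cite{MV1}.

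\begin{lemma}\label{weights}\leavevmode
\begin{enumerate}
\item[(i)] An $i$-line contains exactly one tuple $\y^-$ with $\langle\la_\infty+\rho,\al_i^\vee\rangle>0$. On the rest of the line the $i$-th polynomial has larger degree, and $\la_\infty=s_i\cdot\la_\infty(\y^-)$.
\item[(ii)] Let $P$ be a population and $z\in\C$. Then some tuple of $P$ has no polynomial vanishing at $z$, and $\la_z(\y)\in\W\cdot\La(z)$ for all $\y\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero elements of the span of $y_i,\tilde y_i$ have two degrees $d^-<d^+$, with $d^-+d^+=\deg R_i+1$. Those of degree $d^-$ are proportional. Hence $\deg Q_i+1$ equals $d^+-d^-$ at one point of the line and $d^--d^+$ at all others. This gives (i).

The same computation with orders at $z$ shows that the values of $\la_z$ on an $i$-line are related by the shifted action of $s_i$. A generic tuple has the property that $y_i(z)=0$ implies $R_i(z)\ne0$. If $y_i(z)=0$, then $\tilde y_i(z)\neq0$, and replacing $y_i$ by $\tilde y_i$ preserves this property. After finitely many steps no polynomial vanishes at $z$, and then $\la_z=\La(z)$.
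\end{proof}

We call $\y^-$ the \emph{lowest tuple} of the line. By (i), starting from a super-fertile tuple and lowering degrees along lines, we arrive at a tuple with dominant $\la_\infty$. Such a tuple is called \emph{minimal}.

\subsection{The conjecture}
The space $\PCr$ is an ind-variety, filtered by the degrees of the polynomials. A population is a closed subset of it (Theorem \ref{cells}). As in the finite-dimensional case, we give the population the induced reduced structure.

\begin{conjecture}[\cite{MV1}, {\cite[Section 2.5]{MV2}}]\label{conj}
Each population is isomorphic to the flag variety of $\tg=\g({}^tA)$. Its subsets of tuples with given degrees are isomorphic to Bruhat cells.
\end{conjecture}

\section{Flag varieties and opers}\label{sec opers}

\subsection{The flag variety}
Let $\fa=\n_-\oplus\fa_0\oplus\n_+$ be the derived algebra of $\tg$, with Chevalley generators $E_i,F_i,H_i$, and let $\fb=\fa_0\oplus\n_+$. We denote the simple roots of $\tg$ by $\beta_i$, so that $\beta_i(H_j)=a_{ij}$, and we identify its Weyl group with $\W$. The principal grading $\fa=\bigoplus_k\fa_k$ is given by $\deg E_i=1=-\deg F_i$.

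Let $L_i$ be an irreducible $\tg$-module with highest weight $\omega_i$, where $\omega_i(H_j)=\delta_{ij}$. Let $v_i$ be a highest weight vector, and let $v_i^*:L_i\to\C$ take the coefficient of $v_i$ in the weight decomposition.

Let $G$ be the simply connected Kac--Moody group of $\fa$. It is generated by subgroups $G_i\cong SL_2$, $i=1,\dots,r$. The \emph{flag variety} $X=G/B$ is the orbit of $o=([v_1],\dots,[v_r])$ in $\prod_i\PP(L_i)$. We use the following standard facts \cite[Chapters V--VIII]{Ku}.

\begin{enumerate}
\item[(F1)] $X$ is the disjoint union of the Bruhat cells $C_w=BwB/B\cong\C^{\ell(w)}$. The closure $X_w=\bigcup_{w'\le w}C_{w'}$ is a normal projective variety. Any two of these Schubert varieties lie in a third, and they define the ind-variety structure of $X$. It is the structure induced from $\prod_i\PP(L_i)$.
\item[(F2)] Call the sets $gG_io$ the \emph{$i$-lines} of $X$. Each point lies on exactly one $i$-line, and any two points are joined by a chain of lines. For each $i$-line there is a $w$ with $ws_i>w$ such that one point of the line is in $C_w$ and all the others are in $C_{ws_i}$.
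\end{enumerate}

The tangent space at $f\in X$ is $T_fX=\bigcup_wT_fX_w$. An element $\xi\in\fa$ defines a tangent vector $\xi f$ to $\prod_i\PP(L_i)$ at $f$. The next lemma is known; we derive it from the quadratic equations of Kac and Peterson, see \cite[Chapter 14]{K}.

\begin{lemma}\label{tangent}
For $f=go$, the map $\xi\mapsto\xi f$ induces an isomorphism $\fa/\Ad(g)\fb\to T_fX$.
\end{lemma}

\begin{proof}
We may assume that $g=1$. If $\xi$ is $G$-conjugate to some $E_i$ or $F_i$, then $\exp(t\xi)o$ is an algebraic curve in $X$, so $\xi o\in T_oX$. The span of these elements is $G$-stable. Hence it is an ideal, and it equals $\fa$.

Let $v=v_1\otimes\dots\otimes v_r$. This vector has weight $\omega=\sum\omega_i$ and generates an irreducible module $L$. The Segre map embeds $X$ in $\PP(L)$. We have $(\omega,\beta)>0$ for every nonzero sum $\beta$ of simple roots. If $\xi,\eta$ are root vectors of weights $-\beta,\beta$, then $\eta\xi v=(\eta,\xi)(\omega,\beta)v$. So $\xi\mapsto\xi v$ is injective on $\n_-$.

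Let $\Omega=\sum_k\xi_k\otimes\xi^k$, where $\{\xi_k\}$ and $\{\xi^k\}$ are dual bases of $\tg$ consisting of weight vectors. This operator on $L\otimes L$ commutes with $G$. Hence $\Omega(u\otimes u)=(\omega,\omega)\,u\otimes u$ for all $u\in Gv$. Represent a vector of $T_oX$ by $u=\sum_{\beta\ne0}u_\beta\in L$, with $u_\beta$ of weight $\omega-\beta$. Then $\Omega-(\omega,\omega)$ annihilates $u\otimes v+v\otimes u$. The component of this equation in $L_{\omega-\beta}\otimes v$ says that $(\omega,\beta)u_\beta\in\n_-v$. Thus $u\in\n_-v$.
\end{proof}

\subsection{The oper of a population}\label{setup}
Fix a population $P$ and a minimal tuple $\y\in P$. Unless another tuple is named, $Q_i$ now refers to $\y$. Put
\[
\La_\infty=\la_\infty(\y),\qquad \mu_i=\deg Q_i+1>0,\qquad E(x)=\sum_iQ_i(x)E_i .
\]
Up to the Chevalley involution and a diagonal gauge transformation, $d/dx-E(x)$ is the Miura oper of $\y$, see \cite[Section 6.1]{MV2}.

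Choose a point $x_0$ at which no $T_i$ or $y_i$ vanishes. Let $Y(x)$ be the power series in $x-x_0$, with coefficients in the enveloping algebra of $\n_+$, such that
\[
Y'=E(x)Y,\qquad Y(x_0)=1 .
\]
By uniqueness of solutions, $Y$ acts on a tensor product of modules as $Y\otimes Y$. Define linear maps
\[
\psi_i:L_i\to\C[[x-x_0]],\qquad \psi_i(u)=y_i\,v_i^*(Yu).
\]
We have $\psi_i(v_i)=y_i$. If $u$ has weight $\omega_i-\beta$ with $\beta$ of height $k$, then $\psi_i(u)/y_i$ is a linear combination of $k$-fold iterated integrals of the $Q_j$.

\begin{lemma}\label{wronskian}
Let $g\in G$, $\xi\in\fa$ and $\gamma=(1+\varepsilon\xi)g$, where $\varepsilon^2=0$. Then
\begin{equation}\label{minor}
W\bigl(\psi_i(\gamma F_iv_i),\,\psi_i(\gamma v_i)\bigr)=T_i\prod_{j\ne i}\psi_j(\gamma v_j)^{-a_{ij}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=v_i^*E_i\otimes v_i^*-v_i^*\otimes v_i^*E_i$. Since $v_i^*E_j=0$ for $j\ne i$, we have
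\[
W(\psi_i(u_1),\psi_i(u_2))=y_i^2Q_i\,\sigma(Yu_1\otimes Yu_2).
\]
Consider
\[
a=F_iv_i\otimes v_i-v_i\otimes F_iv_i,\qquad
b=\bigotimes_{j\ne i}v_j^{\otimes(-a_{ij})},\qquad
\chi=\bigotimes_{j\ne i}(v_j^*)^{\otimes(-a_{ij})}.
\]
The vectors $a$ and $b$ are annihilated by $\n_+$ and have the same weight with respect to $\fa_0$. They generate integrable highest weight modules, which are irreducible \cite[Corollary 10.4]{K}. So there is an isomorphism of these $\fa$-modules taking $a$ to $b$.

The functionals $\sigma$ and $\chi$ vanish on the lower weight spaces, and $\sigma(a)=2$, $\chi(b)=1$. Therefore $\sigma(Y\gamma a)=2\chi(Y\gamma b)$. Multiplying by $y_i^2Q_i/2=R_i/2$ gives \eqref{minor}.
\end{proof}

\section{Bruhat cells}\label{sec cells}

\subsection{Populations and Schubert varieties}
For $w\in\W$ let $P_w$ be the set of tuples in $P$ with $\la_\infty=w^{-1}\cdot\La_\infty$. These sets are disjoint, because $\La_\infty+\rho$ has trivial stabilizer in $\W$.

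\begin{theorem}\label{cells}
The maps $\psi_i$ take values in $\C[x]$, and the formula
\[
\Psi(go)=\bigl(\psi_1(gv_1),\dots,\psi_r(gv_r)\bigr)
\]
defines a morphism $\Psi:X\to\PCr$ with the following properties.
\begin{enumerate}
\item[(i)] It is a bijection onto $P$ and maps each $i$-line isomorphically onto an $i$-line.
\item[(ii)] It maps $C_w$ isomorphically onto $P_w$.
\item[(iii)] The closure of $P_w$ is $\overline P_w=\bigcup_{w'\le w}P_{w'}$. The map $X_w\to\overline P_w$ is a homeomorphism and is the normalization of $\overline P_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $g\in G$ good if the $\psi_j(gv_j)$ are nonzero polynomials which form a tuple of $P$. The identity is good. Let $g$ be good. Its tuple is fertile, and two solutions of \eqref{minor} for the first argument differ by a constant multiple of $\psi_i(gv_i)$. Hence $\psi_i(gF_iv_i)$ is a polynomial, and $\psi_i$ maps the plane spanned by $gv_i,gF_iv_i$ isomorphically onto the plane which defines the $i$-line through $\Psi(go)$.

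The group $G_i$ fixes $v_j$ for $j\ne i$ and is transitive on the nonzero vectors of the span of $v_i,F_iv_i$. So all elements of $gG_i$ are good, and $gG_io$ maps isomorphically onto the $i$-line through $\Psi(go)$. It follows that all elements of $G$ are good and that $\Psi(X)=P$. The orbit $Gv_i$ spans $L_i$, so $\psi_i(L_i)\subset\C[x]$. The linear map $\psi_i$ does not vanish on $Gv_i$, so $\Psi$ is a morphism.

We show by induction on $\ell(w)$ that $\Psi$ maps $C_w$ injectively into $P_w$. This is clear for $w=1$. Let $w=w's_i>w'$ and $f\in C_w$. The $i$-line through $f$ contains a point $f^-\in C_{w'}$. We have $\Psi(f^-)\in P_{w'}$ and
\[
\langle w'^{-1}(\La_\infty+\rho),\al_i^\vee\rangle=\langle\La_\infty+\rho,w'\al_i^\vee\rangle>0 .
\]
By Lemma \ref{weights}, $\Psi(f^-)$ is the lowest tuple of the $i$-line through $\Psi(f)$, and $\Psi(f)\in P_w$. Thus $\Psi(f)$ determines $\Psi(f^-)$, hence $f^-$ by induction, hence the line, and hence $f$. This proves (i) and the equality $\Psi(C_w)=P_w$.

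Since $X_w$ is projective, its image is $\overline P_w$, and the bijection $X_w\to\overline P_w$ is a finite morphism and a homeomorphism. In characteristic zero it is birational. As $X_w$ is normal, we obtain (iii). In particular, $P_w$ is closed in the affine space of monic tuples of the corresponding degrees.

Let again $w=w's_i>w'$. Let $y^+$ be the $i$-th polynomial of a tuple of $P_w$, and $y^-$ that of the lowest tuple on its $i$-line. Let $d^+>d^-$ be their degrees. Then
\[
W(y^+,y^-)=(d^+-d^-)R_i .
\]
This is a triangular linear system for the coefficients of $y^-$, with the nonzero diagonal entries $d^+-k$, $k<d^-$. It is also a triangular system for the coefficients of $x^k$, $k\ne d^-$, in $y^+$, with the nonzero diagonal entries $k-d^-$. So the lowest tuple and the coefficient of $x^{d^-}$ in $y^+$ define an isomorphism $P_w\cong P_{w'}\times\C$. By induction $P_w$ is an affine space. The bijection $C_w\to P_w$ is now an isomorphism by Zariski's main theorem.
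\end{proof}

Thus a population has exactly one minimal tuple, and the functions $Q_i$ depend only on $P$. Only finitely many $P_w$ have degrees below a given bound. So $P$ is closed in $\PCr$, and the varieties $\overline P_w$ define its ind-variety structure.

\subsection{Components of the critical set}
The next statement extends the corollary of \cite[Section 5.2]{MV2} to Kac--Moody algebras. The function $S_{\y}$ in its proof is essentially the invariant of a population used in \cite{MSTV,MV3}. We regard the critical set of a master function as a set of monic tuples.

\begin{corollary}\label{components}
For each dominant $\La_\infty$ there are only finitely many populations whose minimal tuple has $\la_\infty=\La_\infty$. The critical set of the master function with $\la_\infty=w^{-1}\cdot\La_\infty$ has finitely many connected components. Each of them is a Zariski open subset of a cell $P_w\cong\C^{\ell(w)}$.
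\end{corollary}

\begin{proof}
In this proof $\y$ is an arbitrary tuple. Put
\[
\kappa(x)=\sum_{z\in\C}\frac{\la_z(\y)}{x-z},\qquad S_{\y}=(\kappa,\kappa)-2(\rho,\kappa').
\]
At infinity $S_{\y}=(\la_\infty,\la_\infty+2\rho)x^{-2}+O(x^{-3})$. We have $\langle\kappa,\al_i^\vee\rangle=Q_i'/Q_i$. Replacing $y_i$ by $\tilde y_i$ changes $\kappa$ to $\kappa-\phi\al_i$, where $\phi=\log'(\tilde y_i/y_i)$. This adds $(\al_i,\al_i)(\phi'+\phi^2-\phi Q_i'/Q_i)$ to $S_{\y}$. That expression is zero, since $(\tilde y_i/y_i)'$ is a constant multiple of $Q_i$. So $S_{\y}$ is constant along lines. By Lemma \ref{weights}(ii), on a population it has no poles other than the $z_s$.

Let $\Sigma$ be the set of super-fertile monic tuples with $\la_\infty=\La_\infty$ for which $S_{\y}\prod_s(x-z_s)^2$ is a polynomial. The last condition is Zariski closed. For each $k$, the condition that all tuples within $k$ steps of $\y$ be fertile is constructible, and it is closed by Theorem \ref{known}(ii). Hence $\Sigma$ is an affine variety.

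Suppose that $\Sigma$ is infinite. Then it is unbounded, so some sequence $\y_k\in\Sigma$ converges in $\PCr$ to a tuple $\y^*$ of smaller total degree. The tuple $\y^*$ is super-fertile. On a circle enclosing the $z_s$ and the roots of $\y^*$, the functions $S_{\y_k}$ converge uniformly to $S_{\y^*}$. None of these functions has a finite pole outside the circle. Integrating $xS$ over it, we see that $(\la_\infty,\la_\infty+2\rho)$ is the same for $\y^*$ as for $\y_k$.

Descend from $\y^*$ to a minimal tuple, with weight $\La'$. Then $\La'-\La_\infty$ is a nonzero sum of simple roots, and
\[
0=(\La',\La'+2\rho)-(\La_\infty,\La_\infty+2\rho)=(\La'-\La_\infty,\ \La'+\La_\infty+2\rho)>0,
\]
a contradiction. So $\Sigma$ is finite, which proves the first claim. The critical set is therefore the set of generic tuples in a finite disjoint union of closed sets $P_w$. Genericity is a Zariski open condition, and the other claims follow.
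\end{proof}

\section{The differential of $\Psi$}\label{sec diff}

\subsection{The kernel}
Let $\fk$ be the space of solutions of
\begin{equation}\label{flat}
Z'=[E(x),Z]
\end{equation}
which are defined near $x_0$ and take values in a finite-dimensional subspace of $\n_-$.

\begin{lemma}\label{kernel}
The kernel of $d\Psi$ at $o$ is isomorphic to $\fk$.
\end{lemma}

\begin{proof}
By Lemma \ref{tangent}, $T_oX=\n_-$. For $\xi\in\n_-$, the series $Z=Y\xi Y^{-1}$ is the solution of \eqref{flat} with $Z(x_0)=\xi$. Its homogeneous components satisfy $Z_{k+1}'=[E(x),Z_k]$ and vanish for $k\ll0$. Since $Yv_i=v_i$,
\[
\psi_i(\xi v_i)=y_i\,v_i^*(Zv_i)=y_i\,\omega_i(Z_0).
\]
The vector $\xi o$ is in the kernel if and only if $\psi_i(\xi v_i)\in\C y_i$ for all $i$. As $Z_0(x_0)=0$, this means that $Z_0=0$. In that case successive integration gives $Z_k=0$ for all $k\ge0$, that is, $Z\in\fk$.
\end{proof}

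\begin{lemma}\label{propagation}
If $d\Psi$ has a nonzero kernel at one point of $X$, then it has a nonzero kernel at every point.
\end{lemma}

\begin{proof}
Let $f=go$, and let $\xi f\ne0$ be in the kernel. It suffices to find a nonzero kernel vector at each point $f_1$ of the line $\Gamma=gG_io$.

Put $a=\psi_i(gv_i)$ and $b=\psi_i(gF_iv_i)$. We have $\psi_j(\xi gv_j)\in\C\,\psi_j(gv_j)$ for all $j$. So the coefficient of $\varepsilon$ in \eqref{minor} shows that $W(\psi_i(\xi gF_iv_i),a)$ is a constant multiple of $W(b,a)$. Thus $\psi_i(\xi gF_iv_i)$, as well as $\psi_i(\xi gv_i)$, lies in the span of $a$ and $b$. It follows that $d\Psi(\xi f_1)$ is tangent to $\Psi(\Gamma)$. Since $\Psi$ is an isomorphism on $\Gamma$, there is $\tau\in T_{f_1}\Gamma$ with $d\Psi(\xi f_1-\tau)=0$.

By Lemma \ref{tangent}, $\xi f_1$ is tangent to $\Gamma$ if and only if $\xi\in\Ad(g)(\fb+\C F_i)$. This condition does not depend on $f_1\in\Gamma$. It fails for $f_1=f$, because $d\Psi$ is injective on $T_f\Gamma$. Hence $\xi f_1-\tau\neq0$.
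\end{proof}

\subsection{A criterion for isomorphism}

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\fk=0$.
\item[(b)] $\Psi:X\to P$ is an isomorphism of ind-varieties.
\item[(c)] The ind-varieties $P$ and $X$ are isomorphic.
\end{enumerate}
If they fail, then for each point of $P$ there is a $w'$ such that $\overline P_w$ is not normal at this point for any $w\ge w'$.
\end{proposition}

\begin{proof}
If $\fk=0$, then $d\Psi$ is injective everywhere by Lemmas \ref{kernel} and \ref{propagation}. An injective morphism of projective varieties with injective differentials is a closed embedding. So all the maps $X_w\to\overline P_w$ are isomorphisms, and (b) holds. Clearly (b) implies (a) and (c).

Let $\theta:X\to P$ be any isomorphism. The variety $N=\theta(X_w)$ is normal and projective, and it lies in some $\overline P_{w'}$. The closed subset $\Psi^{-1}(N)\subset X_{w'}$ maps homeomorphically onto $N$. By Zariski's main theorem this map is an isomorphism. Each closure of a cell of $P$ lies in such an $N$, so $\Psi^{-1}$ is a morphism. Thus (c) implies (b).

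If $\fk\ne0$, then at any $f\in X$ there is a nonzero kernel vector, and it is tangent to some $X_{w'}$. For $w\ge w'$ the normalization $X_w\to\overline P_w$ is then not a local isomorphism at $f$.
\end{proof}

\section{When a population is a flag variety}\label{sec main}

If $A$ is decomposable, then $\fk$ is the direct sum of the corresponding spaces for the blocks of $A$. By Proposition \ref{criterion} the blocks can be treated separately. From now on $A$ is indecomposable.

\subsection{An example}
Let $\g=\widehat{sl}_2$, $n=0$, $\y=(1,1)$ and $x_0=0$. Reproduction in the directions $2,1,2$ shows that the cell $P_{s_2s_1s_2}$ consists of the translates in $x$ of the pairs of Adler--Moser polynomials
\[
(x^3+c,\ \ x^6+5cx^3-5c^2+c'x).
\]
Let $F_\beta\in\n_-$ be a root vector of weight $-\beta$, where $\beta=\beta_1+2\beta_2$. For $\tau\ne0$ the point $\exp(\tau F_\beta)o$ lies in $C_{s_2s_1s_2}$. Since $Y=e^{x(E_1+E_2)}$, its image is a pair of polynomials in $\tau x^3$. So $c'=0$, there is no translation, and $t=1/c$ is a nonzero multiple of $\tau$. Together with the symmetric curve for $2\beta_1+\beta_2$, we obtain two curves in $P$:
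\[
\bigl(1+tx^3,\ \ 1-tx^3-t^2x^6/5\bigr),\qquad
\bigl(1+tx^3-t^2x^6/5,\ \ 1-tx^3\bigr).
\]
At $t=0$ they have the same velocity. In $X$ their velocities are linearly independent. Hence $\overline P_w$ is not normal whenever $\ell(w)\ge4$, and Conjecture \ref{conj} fails for this population.

\subsection{The main results}
Let $A$ be of affine type, and let $q_1,\dots,q_r$ be ratios of monic polynomials. Divide $\{1,\dots,r\}$ into classes, with $i$ and $j$ in the same class when $q_i=q_j$. For a subset $J$ put $E_J=\sum_{i\in J}E_i$. We say that $(q_1,\dots,q_r)$ is \emph{resonant} if some nonzero element of $\n_-$ commutes with $E_J$ for every class $J$.

Resonance depends only on the partition into classes. Because the loop algebra is periodic, it is decided by finitely many linear equations. Here are three cases.
\begin{itemize}
\item If the $q_i$ are pairwise distinct, they are not resonant \cite[Lemma 1.5]{K}.
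\item If the $q_i$ are all equal, they are resonant, since the centralizer of $\sum E_i$ in $\n_-$ is infinite-dimensional \cite[Section 14.3]{K}.
\item For $\widehat{sl}_r$, resonance means that $q_{i+d}=q_i$ for all $i\in\mathbb Z/r\mathbb Z$ and some $d\not\equiv0 \bmod r$. Indeed, in the loop realization the centralizer of the matrix $\sum E_i$ is spanned by its powers with exponents not divisible by $r$, and conjugation by this matrix permutes the $E_i$ cyclically.
\end{itemize}

\begin{theorem}\label{main}
Let $P$ be a population with minimal tuple $\y$, and let $Q_i=T_i\prod_{j}y_j^{-a_{ij}}$. Then $P$ is isomorphic to the flag variety of $\tg$ if and only if either $A$ is of finite type, or $A$ is of affine type and $(Q_1,\dots,Q_r)$ is not resonant.
\end{theorem}

\begin{theorem}\label{data}
Conjecture \ref{conj} holds for all populations associated with $\La_1,\dots,\La_n$ and $z_1,\dots,z_n$ if and only if either $A$ is of finite type, or $A$ is of affine type and $(T_1,\dots,T_r)$ is not resonant.
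\end{theorem}

By Proposition \ref{criterion}, to prove Theorem \ref{main} we must determine when $\fk=0$.

\subsection{Proof of Theorem \ref{main} in finite and indefinite types}
Let $A$ be of finite type. The component of highest degree of a nonzero $Z\in\fk$ commutes with $E(x)$. For $x$ near $x_0$ the element $E(x)$ is principal nilpotent, and its centralizer lies in $\n_+$ \cite{Ko}. Hence $\fk=0$.

Let $A$ be of indefinite type, and put $N=\max\mu_j\ge1$. Each $Q_j$ is $O(|x|^{N-1})$ at infinity. So a $k$-fold iterated integral of the $Q_j$ is $O(|x|^{kN})$ along a ray. Therefore
\[
\deg\psi_i(\xi v_i)\le\deg y_i+mN\qquad\text{for }\ \xi\in\fa_{-1}\oplus\dots\oplus\fa_{-m}.
\]
The rank of $d\Psi$ on this subspace of $T_oX$ is thus $O(m)$ as $m\to\infty$.

On the other hand, consider the vectors $\beta=\sum k_i\beta_i$ with $k_i>0$ and $\beta(H_i)<0$ for all $i$. They form a nonempty open cone in $\mathbb R^r$, and all its lattice points are roots \cite[Theorems 4.3 and 5.4]{K}. So the dimension of our subspace is at least $cm^r$ for some $c>0$ and all large $m$. Since $r\ge2$, we get $\fk\ne0$. \hfill$\square$

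\subsection{The principal Heisenberg subalgebra}
For the rest of the paper $A$ is of affine type. The center of $\fa$ is spanned by $K=\sum c_iH_i$, where $c_i>0$. We work in $\ba=\fa/\C K$, which has the same components of nonzero degree as $\fa$.

Let $*$ be the antilinear anti-involution with $E_i^*=c_iF_i$ and $H_i^*=H_i$. The Hermitian form $(a|b)=(a,b^*)$ on $\ba$ is positive definite. This is \cite[Theorem 11.7]{K}, after a rescaling of the generators, together with the semidefiniteness of the affine form on $\fa_0$. The root spaces are mutually orthogonal, and $\ad a^*$ is adjoint to $\ad a$.

Suppose that $a$ is homogeneous and $[a,a^*]=0$. Then $\|[a,b]\|=\|[a^*,b]\|$ for all $b$. So $\ker\ad a=\ker\ad a^*$, this kernel is $*$-stable, and it is the orthogonal complement of the image of $\ad a$.

This applies to $e=\sum E_i$, because $[e,e^*]=K$. The graded subalgebra $\fs=\ker\ad e$ of $\ba$ is commutative \cite[Section 14.3]{K}. So it also applies to any nonzero $p\in\fs$ of degree $-m$. For such $p$ we have a graded decomposition
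\[
\ba=\fl\oplus\fm,\qquad \fl=\ker\ad p\supset\fs,\qquad \fm=[p,\ba],\qquad[\fl,\fm]\subset\fm .
\]
On $\fm$ the operator $\ad p$ is bijective and $\ad e$ is injective.

We regard a vector $\nu\in\C^r$ as the linear function on roots with $\nu(\beta_i)=\nu_i$, and also as the derivation of $\ba$ which acts on the root space of $\beta$ by $\nu(\beta)$. Let $\delta$ be the least positive imaginary root, and let $\bar\nu$ be $\nu(\delta)$ divided by the height of $\delta$. The function $\nu-(\bar\nu,\dots,\bar\nu)$ vanishes on $\delta$, so it is given by an element $h_\nu\in\ba_0$. Hence
\begin{equation}\label{split}
\nu p=-m\bar\nu\,p+[h_\nu,p],\qquad p\in\fl,\quad [h_\nu,p]\in\fm .
\end{equation}
In particular, if $p$ is an eigenvector of $\nu$, then the eigenvalue is $-m\bar\nu$.

\begin{lemma}\label{partition}
Let $M_p=\{\nu\in\C^r:\sum\nu_iE_i\in\fl\}$. Then $\nu\in M_p$ if and only if $p$ is an eigenvector of $\nu$. There is a partition $\pi_p$ of $\{1,\dots,r\}$ such that $M_p$ consists of the vectors that are constant on its blocks.
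\end{lemma}

\begin{proof}
We have $\sum\nu_iE_i=\nu e$ and $[\nu e,p]=-[e,\nu p]=-[e,[h_\nu,p]]$. This vanishes if and only if $[h_\nu,p]=0$, which proves the first claim. So each $\nu\in M_p$ preserves $\fl$, and therefore $M_p$ is closed under coordinatewise multiplication. It also contains $(1,\dots,1)$. Every unital subalgebra of $\C^r$ comes from a partition.
\end{proof}

No nonzero element of $\fa_{-1}$ commutes with $e$ in $\fa$. In degrees $\le-2$, commuting with $E_J$ in $\fa$ is the same as commuting with it in $\ba$. So Lemma \ref{partition} gives the following reformulation.

\begin{corollary}\label{resonance}
The following are equivalent.
\begin{enumerate}
\item[(a)] $(q_1,\dots,q_r)$ is resonant.
\item[(b)] For some nonzero homogeneous $p\in\fs$ of degree $\le-2$, the function $i\mapsto q_i$ is constant on the blocks of $\pi_p$.
\item[(c)] Some such $p$ commutes with $\sum q_i(x)E_i$ for all $x$. \hfill$\square$
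\end{enumerate}
\end{corollary}

\subsection{Proof of Theorem \ref{main} in affine type}
If $(Q_1,\dots,Q_r)$ is resonant, then the element $p$ of Corollary \ref{resonance} is a constant solution of \eqref{flat}, so $\fk\ne0$.

Conversely, let $0\ne Z\in\fk$. The degree zero part of \eqref{flat} reads $[E(x),Z_{-1}]=0$ in $\fa$, so $Z_{-1}=0$. Continue $Z$ analytically to a neighborhood of infinity. Its components are iterated integrals of rational functions. So $Z$ is a polynomial in $\log x$ whose coefficients are meromorphic at infinity, and the leading coefficient of this polynomial is again a solution. We may therefore assume that $Z$ is meromorphic at infinity, with values in a finite-dimensional subspace of $\bigoplus_{k\le-2}\ba_k$.

Let $\mu=(\mu_1,\dots,\mu_r)$, and write $Z=x^\mu V(x)$. Then
\begin{equation}\label{V}
xV'+\mu V=[\cE(x),V],\qquad \cE(x)=\sum_ix^{1-\mu_i}Q_i(x)E_i=e+O(x^{-1}).
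\end{equation}
Let $x^bV^0$ be the leading term of $V$ at infinity. It satisfies
\begin{equation}\label{lead}
(b+\mu-\ad e)V^0=0 .
\end{equation}
We shall show that $V^0$ is the required element $p$. Both steps use the inequalities $\mu_i>0$, that is, the minimality of $\y$.

\smallskip
\emph{Step 1: $V^0$ is a homogeneous element of $\fs$, and $\mu V^0=-bV^0$.}
Decompose $V^0$ into eigenvectors of $\mu$. The operator $\ad e$ strictly increases the eigenvalues, so by \eqref{lead} the least eigenvalue that occurs is $-b$. Hence $b+\mu(\beta)\ge0$ for every root $\beta$ occurring in $V^0$.

Let $p=\sum p_\beta$ be the component of $V^0$ of highest degree, say $-m$. By \eqref{lead}, $[e,p]=0$ and $(b+\mu)p$ lies in the image of $\ad e$. This image is orthogonal to $p$, so
\[
\sum_\beta\bigl(b+\mu(\beta)\bigr)\|p_\beta\|^2=0 .
\]
All terms are nonnegative. Hence $\mu p=-bp$, and $b=m\bar\mu$ by \eqref{split}.

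Now $V^0-p$ also satisfies \eqref{lead}. If it were nonzero, the same argument would give $b=m'\bar\mu$ with $m'>m$. This is impossible, since $\bar\mu>0$. So $V^0=p$, and $m\ge2$.

\smallskip
\emph{Step 2: $p$ commutes with $E(x)$.}
Use the decomposition $\ba=\fl\oplus\fm$ defined by $p$. Both summands are stable under $\mu$ and $\ad e$. The $\fm$-component of \eqref{V} is
\begin{equation}\label{mpart}
xV_\fm'+\mu V_\fm-[\cE_\fl,V_\fm]-[\cE_\fm,V_\fm]_\fm=[\cE_\fm,V_\fl].
\end{equation}
Suppose that $\cE_\fm\ne0$. Since $e\in\fl$, its leading term is $x^{-d}\eta$, where $d\ge1$ and $\eta\in\fm$ has degree one. The right side of \eqref{mpart} has the nonzero leading term $x^{b-d}[\eta,p]$. So $V_\fm\ne0$. Let $x^cV^1$ be the leading term of $V_\fm$.

The operator $c+\mu-\ad e$ is injective on $\fm$: look at the component of highest degree and use the injectivity of $\ad e$. So the left side of \eqref{mpart} has the leading term $x^c(c+\mu-\ad e)V^1$. Therefore $c=b-d$ and
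\[
(b-d+\mu-\ad e)V^1=[\eta,p].
\]
Write $V^1=[u,p]$ with $0\ne u\in\fm$. Using $\mu p=-bp$, $[e,p]=0$, and the injectivity of $\ad p$ on $\fm$, we get
\[
(\mu-d-\ad e)\,u=\eta .
\]
If $k$ is the highest degree occurring in $u$, then the left side has a nonzero component of degree $k+1$. Hence $k=0$. So the component $u'$ of $u$ of lowest degree has degree $\le0$, and it satisfies $(\mu-d)u'=0$. But the eigenvalues of $\mu$ in degrees $\le0$ are nonpositive, while $d\ge1$. This is a contradiction.

Thus $\cE(x)\in\fl$. Since $x^\mu$ preserves $\fl$, also $E(x)=x^{-1}x^\mu\cE(x)\in\fl$. By Corollary \ref{resonance}, $(Q_1,\dots,Q_r)$ is resonant. \hfill$\square$

\subsection{Proof of Theorem \ref{data}}
The tuple $(1,\dots,1)$ is generic, fertile and minimal, and for it $Q_i=T_i$. In view of Theorems \ref{cells} and \ref{main}, it remains to prove the following. If $A$ is affine and $(Q_1,\dots,Q_r)$ is resonant for some population, then $(T_1,\dots,T_r)$ is resonant.

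Let $p$ be as in Corollary \ref{resonance}. Fix $z\in\C$ and put
\[
\nu_i=\ord_zQ_i+1,\qquad \nu^0_i=\ord_zT_i+1>0 .
\]
Then $\nu\in M_p$. It suffices to show that $\nu^0\in M_p$, for then the $T_i$ in each block of $\pi_p$ have the same order at every point.

The group $\W$ acts on linear functions of the roots by $(s_i\nu)_j=\nu_j-a_{ji}\nu_i$. By Lemma \ref{weights}(ii), $\nu\in\W\nu^0$. We show that if $\W\nu^0$ contains a vector $\nu\in M_p$, then $\nu^0\in M_p$. We use induction on the number of positive roots on which $\nu$ is negative. This number is finite.

If $\nu$ has no negative coordinates, then $\nu=\nu^0$. Otherwise $\nu$ takes a value $\nu_J<0$ on some block $J$ of $\pi_p$. Since $\nu(\delta)=\nu^0(\delta)>0$, the block $J$ is a proper subset. So the matrix $(a_{ij})_{i,j\in J}$ is of finite type, and in particular it is invertible. Let $w_J$ be the longest element of its Weyl group.

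The subalgebra $\fl$ is $*$-stable and contains $E_J$. Hence it contains $h=[E_J,E_J^*]=\sum_{j\in J}c_jH_j$. By Lemma \ref{partition}, the vector $\theta=(\beta_i(h))_i$ lies in $M_p$. Its value $\theta_J$ on $J$ is nonzero by invertibility. We claim that
\[
w_J\nu=\nu-2(\nu_J/\theta_J)\,\theta .
\]
Indeed, both sides take the value $-\nu_J$ on $J$. Both differ from $\nu$ by a vector $(\beta_i(h'))_i$ with $h'$ in the span of the $H_j$, $j\in J$. Such a vector is determined by its coordinates in $J$.

So $w_J\nu\in M_p$. The element $w_J$ changes the sign of the roots supported on $J$ and permutes the other positive roots. Hence $w_J\nu$ is negative on fewer positive roots than $\nu$, and the induction is complete. \hfill$\square$

\begin{corollary}
Let $A$ be of type $A_1^{(1)}$ or $A_2^{(2)}$. If $T_1\ne T_2$, then every population is isomorphic to the flag variety. If $T_1=T_2$, then the population of $(1,1)$ is the only exception.
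\end{corollary}

\begin{proof}
For $r=2$ resonance means that $Q_1=Q_2$. In that case the vector $\nu$ of the previous proof has equal coordinates, and they are positive because $\nu(\delta)>0$. So $\la_z(\y)$ is dominant, and $\la_z(\y)=\La(z)$ for all $z$ by Lemma \ref{weights}(ii). Hence $\y=(1,1)$ and $T_1=T_2$. The converse is clear.
\end{proof}

For $\widehat{sl}_2$ this exceptional population is obtained from the Adler--Moser polynomials by a change of variables, as was shown in \cite{GM}.

\begin{thebibliography}{MSTV}

\bibitem[AM]{AM} M. Adler and J. Moser, \emph{On a class of polynomials connected with the Korteweg--de Vries equation}, Comm. Math. Phys. \textbf{61} (1978), 1--30.

\bibitem[BM]{BM} L. Borisov and E. Mukhin, \emph{Self-self-dual spaces of polynomials}, J. Algebra \textbf{293} (2005).

\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

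\bibitem[F]{F} E. Frenkel, \emph{Opers on the projective line, flag manifolds and Bethe Ansatz}, Mosc. Math. J. \textbf{4} (2004), 655--705; arXiv:math/0308269.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem[GM]{GM} A. Grigorev and E. Mukhin, \emph{Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions}, arXiv:2605.30164.

\bibitem[K]{K} V. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics \textbf{204}, Birkh\"auser, 2002.

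\bibitem[MSTV]{MSTV} E. Mukhin, V. Schechtman, V. Tarasov and A. Varchenko, \emph{On a new form of Bethe ansatz equations and separation of variables in the $sl_3$ Gaudin model}, Proc. Steklov Inst. Math. \textbf{258} (2007), 155--177.

\bibitem[MV1]{MV1} E. Mukhin and A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163; arXiv:math/0209017.

\bibitem[MV2]{MV2} E. Mukhin and A. Varchenko, \emph{Miura opers and critical points of master functions}, Cent. Eur. J. Math. \textbf{3} (2005), 155--182; arXiv:math/0312406.

\bibitem[MV3]{MV3} E. Mukhin and A. Varchenko, \emph{On the number of populations of critical points of master functions}, arXiv:1306.4429.

\bibitem[ScV]{ScV} I. Scherbak and A. Varchenko, \emph{Critical points of functions, $sl_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. \textbf{3} (2003), 621--645.

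\bibitem[SV]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem[VW]{VW} A. Varchenko and D. Wright, \emph{Critical points of master functions and integrable hierarchies}, arXiv:1207.2274.

\bibitem[VWW]{VWW} A. Varchenko, T. Woodruff and D. Wright, \emph{Critical points of master functions and the mKdV hierarchy of type $A_2^{(2)}$}, arXiv:1305.5603.

\bibitem[Z]{Z} A. Zeitlin, \emph{On Wronskians and $qq$-systems}, arXiv:2208.08018.

\end{thebibliography}

\end{document}
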